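# Exact Bounces Confine the Scalaron in Big Bang Nucleosynthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $R^2$-corrected $F(R)$ dark energy models, the scalaron bounces off a steep potential wall in the early universe. Its amplitude at Big Bang Nucleosynthesis (BBN) has so far been estimated for selected initial conditions. We solve the homogeneous motion exactly in the hard-wall limit, with full backreaction and for any thermal history with $0<\rho-3p\le\rho$, and we prove that the smooth models converge to this solution. From the second bounce on, or from the first for a field released from rest, the scalaron and the Hubble rate obey sharp bounds that depend only on the equation of state. For the standard model, the Hubble rate then stays within about 4% of its standard value throughout BBN. The total displacement by the standard-model kicks has a closed form and equals $1.17\,M_{\rm pl}$. Helium data therefore exclude release from rest below $-1.19\,M_{\rm pl}$, where $-1.46\,M_{\rm pl}$ was previously allowed. After BBN the bouncing scalaron acts as dark radiation, with $\Delta N_{\rm eff}<0.01$ once the bounds apply.

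## 1 Introduction

The origin of dark energy and dark matter is unknown, and modifications of general relativity (GR) offer one way to approach both. In $F(R)$ gravity the metric carries an extra scalar, the scalaron, which the chameleon mechanism hides in dense regions. Several such models describe the present acceleration [1]. They suffer from a curvature singularity, which a term $\alpha R^2$ removes [2,3]. The scalaron of the corrected models has also been proposed as dark matter [4].

Chen, Katsuragawa, Matsuzaki and Qiu [5] confronted this proposal with BBN. Taking $H=1/2t$ and a constant ratio $\xi=(\rho-3p)/\rho$, they found a damped bouncing oscillation common to all the models. They derived the window $-0.05<\kappa\varphi<0.03$ and argued that natural initial conditions respect it, but the amplitude remained a free input. A later numerical study [6] included the standard model (SM) thresholds and the QCD crossover. It found that these "kicks" move the field by up to $1.41\,M_{\rm pl}$, and it allowed initial values down to $-1.46\,M_{\rm pl}$ under the same window.

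Several parts of the problem have been treated analytically. Kicks on a light scalar were estimated in [7–9]. Mota and Schelpe [10] replaced the chameleon wall by an elastic collision and iterated the motion of a test field with a constant source. They obtained an amplitude proportional to $a^{-2/3}$, and treated kicks in the sudden and adiabatic limits. For reheating in $F(R)$ gravity, reflections with backreaction and a piecewise $t^{1/2}$ expansion were found in [3,11], with matter neglected. In the radiation era, however, a flight between bounces can last as long as a kick, and BBN responds precisely to the backreaction.

In this paper we keep both effects. We first reduce the dynamics to an exact map, from which we derive sharp bounds independent of the initial conditions. We then obtain the damping law for a general equation of state and apply the results to BBN.

We consider classical solutions with a flat, expanding FLRW metric in the Jordan frame. We set $\kappa=1/M_{\rm pl}$, and a prime denotes $d/da$.

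## 2 Scalaron in $R^2$-corrected $F(R)$ gravity

This section specifies the models and rewrites their cosmological equations without approximation.

### 2.1 Dark energy models

We take

$$F(R)=R-f(R)+\alpha R^2,\qquad 0\le f\le R_*,\qquad 0\le Rf_R\le R_*\quad (R\ge0),\tag{2.1}$$

with $\alpha>0$ and $R_*$ of the order of the cosmological constant. With $r=R/R_c$, the Hu–Sawicki, Starobinsky, Tsujikawa and exponential models have

$$\frac{f}{R_c}=\frac{c_1r^n}{1+c_2r^n},\qquad \beta\left[1-(1+r^2)^{-n}\right],\qquad \beta\tanh r,\qquad \beta(1-e^{-r}).$$

All four satisfy (2.1). The canonical scalaron $\varphi$ is defined by

$$\Phi\equiv F_R=1-f_R+2\alpha R=e^{\sqrt{2/3}\,\kappa\varphi}.\tag{2.2}$$

As in [5,6], we work on the branch with $R\ge0$ and $\Phi>0$ that is connected to large curvature. Leaving it requires an order-one decrease of $\Phi$. All our statements hold for as long as the solution stays on this branch.

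### 2.2 Cosmological equations

The Friedmann equation and the curvature are

$$3\Phi H^2+3H\dot\Phi=\kappa^2\rho+\tfrac12(R\Phi-F),\qquad R=6(\dot H+2H^2).\tag{2.3}$$

Matter is conserved in the Jordan frame, so $\rho(a)$ is a given function. We encode it in

$$u(a)=\frac{\kappa^2\rho a^4}{3}\equiv a^4H_{\rm GR}^2,\qquad W(a)=\int_0^a u\,da,\qquad \bar u=\frac Wa .\tag{2.4}$$

Conservation gives $au'=\xi u$. We assume that $u$ is three times continuously differentiable and that $0<\xi\le1$. Then $u$ and $\bar u$ increase, and $\bar u<u$. If the thermal history is specified only after some time, any increasing positive continuation of $u$ to earlier times may be used.

For the gravitational variables we choose

$$h=a^2H,\qquad b=a\Phi,\qquad w=\frac{a^4}{6}(R\Phi-F)=\frac{a^4}{6}\left(\alpha R^2+f-Rf_R\right).$$

Since $\Phi H^2+H\dot\Phi=H^2b'$, Eq. (2.3) becomes

$$h^2b'=u+w,\qquad hh'=\frac{a^3R}{6}\ge0 .\tag{2.5}$$

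In particular, $a^2H$ never decreases.

We also need $S=h+(u+w)/h$. From $d(R\Phi-F)=R\,d\Phi$ we get $w'=4w/a+hh'(b'-\Phi)$. Hence $S'=u'/h+(1-\Phi)h'+4w/(ah)$, that is,

$$S'=\frac{u'}{h}+2\alpha R\,h'+\frac{a^3(4f-3Rf_R)}{6h}.\tag{2.6}$$

The derivative $h'$ is very large during a bounce, but in (2.6) it is multiplied by the small number $2\alpha R$. This is what determines the outcome of a bounce.

## 3 Bouncing scalaron in early universe

The early universe has two small parameters, $\sqrt{6\alpha}\,H$ and $R_*/H^2$. Even at the fifth-force limit $\alpha\simeq10^{22}\,{\rm GeV}^{-2}$ adopted in [5], they are about $10^{-13}$ and $10^{-34}$ at $T=1$ MeV. The first is below $10^{-4}$ for all $T\lesssim10$ GeV. In this section we take the hard-wall limit $\alpha,R_*\to0$. Appendix A proves convergence and estimates the corrections to our bounds.

### 3.1 Exact bounce map

Where $\Phi\le1-\delta$, Eq. (2.2) gives $f_R\ge\delta$, so $R\le R_*/\delta\to0$. Thus $w$ vanishes and $h$ is constant. A flight that starts at $a_0$ is

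$$h={\rm const},\qquad b(a)=b(a_0)+\frac{W(a)-W(a_0)}{h^2}.\tag{3.1}$$

It ends when $b=a$, that is, at the wall $\Phi=1$. There $h$ jumps, while $S=h+u/h$ stays continuous by (2.6). The two roots of $h+u/h=S$ have product $u$. The values before and after a bounce therefore obey

$$h_-h_+=u,\qquad\text{or}\qquad \boxed{H_-H_+=H_{\rm GR}^2 .}\tag{3.2}$$

Let $a_n$ be the $n$-th bounce and $h_n$ the value of $h$ after it. The complete solution is given by (3.1) and

$$h_n=\frac{u(a_n)}{h_{n-1}},\qquad \frac{W(a_{n+1})-W(a_n)}{a_{n+1}-a_n}=h_n^2 .\tag{3.3}$$

Because $W$ is strictly convex, the second equation has at most one root $a_{n+1}>a_n$. If it has none, the field never returns. We have made no expansion in $\xi$ or $\kappa\varphi$, and both $f$ and $\alpha$ have dropped out.

The map has a geometric meaning. In the $(b,W)$ plane the flights are straight lines of slope $h^2$, and the wall is a convex curve of slope $u$. Equation (3.2) is specular reflection for the metric $db\,dW$. The system is thus a Lorentzian billiard in the sense of [12], whose table is drawn by the equation of state.

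### 3.2 Universal bounds on scalaron and Hubble rate

Consider the quantity

$$J=h^2b-W=a\,(\Phi h^2-\bar u).\tag{3.4}$$

It is constant in flight by (3.1), and it increases at each bounce because $h$ does. Just after any bounce we have $\Phi=1$ and $h^2>u$, so $J>0$. A field at rest has $b'=\Phi$, hence $\Phi h^2=u$, and again $J>0$.

It follows that every solution after its first bounce, and every solution released from rest, obeys

$$h^2\ge\Phi h^2\ge\bar u(a).\tag{3.5}$$

We call a solution *captured* once it has arrived at the wall with $J\ge0$. **Every solution is captured at its second bounce at the latest, and a field released from rest is captured at its first.**

Take a captured solution, and let $c\le a$ be its latest bounce. It arrived there with $h_-^2\ge\bar u(c)$, so by (3.2) it left with $h^2\le u(c)^2/\bar u(c)$. Inserting this into (3.1) gives our main result: *every captured solution satisfies*

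$$\boxed{\ \frac{\bar u(a)}{u(a)}\le\frac{H^2}{H_{\rm GR}^2}\le\frac{M(a)}{u(a)},\qquad M(a)=\sup_{c\le a}\frac{u(c)^2}{\bar u(c)},\ }\tag{3.6}$$

$$\boxed{\ \inf_{c\le a}\frac{B(c,a)}{a}\le\Phi\le1,\qquad B(c,a)=c+\frac{\bar u(c)}{u(c)^2}\left[W(a)-W(c)\right].\ }\tag{3.7}$$

The initial conditions decide when capture happens, but they do not enter these bounds.

The bounds cannot be improved. For any $c$, take the flight with $h^2=\bar u(c)$ and $b=W/\bar u(c)$. It has $J=0$ and first reaches the wall at $c$, where its incoming Hubble rate saturates the lower bound in (3.6). It leaves with $h^2=u(c)^2/\bar u(c)$, and $h$ never decreases afterwards, so the upper bound is sharp.

For the same solution, suppose that $B(c,a)<a$. Since $B(c,\cdot)$ is convex and $B(c,c)=c$, no bounce occurs between $c$ and $a$. Hence $b(a)=B(c,a)$, and (3.7) is sharp as well.

Two special cases are explicit. First, suppose that $\xi\le\xi_0$ at all earlier times. Then $u(c)\ge u(a)(c/a)^{\xi_0}$ for $c\le a$, so $\bar u\ge u/(1+\xi_0)$ and

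$$\frac1{1+\xi_0}\le\frac{H^2}{H^2_{\rm GR}}\le1+\xi_0 .\tag{3.8}$$

Second, let $\xi$ be constant, as in [5]. Then $u\propto a^\xi$ is unbounded, so every flight ends and every solution is eventually captured. With $x=c/a$ we have $B/a=x+(x^{-\xi}-x)/(1+\xi)^2$. The minimum lies at $x^{-1-\xi}=2+\xi$, which gives

$$-\sqrt{\frac32}\left[\ln(1+\xi)-\frac{\xi\ln(2+\xi)}{1+\xi}\right]\le\kappa\varphi\le0 .\tag{3.9}$$

For the values $\xi=0.1$, $0.05$ and $0.01$ used in [5], the lower limits are $-0.034$, $-0.018$ and $-0.0037$. For these equations of state, the window of [5] is thus respected by all captured solutions, however violent their initial conditions.

### 3.3 Damping law and late-time fate

Define the strength of a bounce by $\theta_n=\ln(H_+/H_{\rm GR})=\ln(H_{\rm GR}/H_-)$. For weak bounces, expand (3.3) in $\ell=a_{n+1}-a_n$ about the midpoint of the flight. Using $h_n^2=u+u''\ell^2/24+O(\ell^3)$, we find

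$$\theta_{n+1}+\theta_n=\frac{u'\ell}{2u}+O(\ell^3),\qquad \theta_{n+1}-\theta_n=\frac{\ell^2}{24}\left(\frac{2u''}{u}-\frac{3u'^2}{u^2}\right)+O(\ell^3).$$

Therefore $\ln(\theta_{n+1}/\theta_n)=\ell\,[\ln(u'^{1/3}u^{-1/2})]'+O(\ell^2)$. On a fixed interval of $a$ the errors add up to $O(\max\ell)=O(\theta)$. The depth of a flight is $u'\ell^2/(8au)$ to leading order. Up to relative corrections of order $\theta$, we obtain

$$\theta\propto\frac{u'^{1/3}}{u^{1/2}},\qquad (1-\Phi)_{\max}=\frac{2\theta^2}{\xi}\propto\frac{1}{a^2(\rho-3p)^{1/3}} .\tag{3.10}$$

This is the analogue of Lazutkin's invariant for convex billiards [13]. For small constant $\xi$ it reduces to the $a^{-2/3}$ law of [10]. It also shows that the amplitude grows whenever $\rho-3p$ falls faster than $a^{-6}$, as happens at the end of an isolated kick. Damping alone therefore cannot guarantee a small amplitude at BBN.

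After $e^\pm$ annihilation, matter consists of radiation and dust, so $u=u_0+u_1a$. The motion is then integrable at any amplitude. In conformal time $\eta$ we have $da/d\eta=h$ and $db/d\eta=u/h$. The distance $D=a-b$ obeys $d^2D/d\eta^2=-u_1$ in flight, and (3.2) reverses $dD/d\eta$ at $D=0$. Hence

$$E=\frac14\left(h-\frac uh\right)^2+\frac{u_1D}{2}\tag{3.11}$$

is conserved. For the mean scale factor $s=(a+b)/2$ we find

$$\left(\frac{ds}{d\eta}\right)^2=u(a)+\frac14\left(h-\frac uh\right)^2=(u_0+E)+u_1s,\qquad 0\le a-s\le\frac{E}{u_1}.\tag{3.12}$$

This is the Friedmann equation of GR with extra radiation and an unchanged dust density. The homogeneous bouncing scalaron is therefore dark radiation, and it adds nothing to the dark matter. The conclusion does not apply to pure $R^2$ dark matter [14], in which $R$ oscillates through negative values.

## 4 BBN versus bouncing scalaron

We now insert the SM thermal history and translate the bounds into statements about helium.

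### 4.1 Scalaron in BBN epoch

Let $g_\rho$ and $g_s$ be the effective numbers of degrees of freedom. Entropy conservation gives, in convenient units,

$$a=\left(\frac{10.75}{g_s}\right)^{1/3}\frac{\rm MeV}{T},\qquad u=\frac{g_\rho}{g_s}\left(\frac{10.75}{g_s}\right)^{1/3}.\tag{4.1}$$

The bounds do not depend on either normalization.

For $T\ge10$ MeV, Table 1 uses the values tabulated in [15], which include lattice QCD. At lower temperatures it uses ideal gases of photons, $e^\pm$ and decoupled neutrinos. The average $\bar u$ follows from the trapezoidal rule, so the numbers drawn from the table are percent-level evaluations of the exact formulas.

| $T$ [MeV] | $g_\rho$ | $g_s$ | $a$ | $u$ | $\bar u$ | $u^2/\bar u$ |
|---|---|---|---|---|---|---|
| 1000 | 73.48 | 72.20 | 0.00053 | 0.539 | 0.52 | 0.56 |
| 316 | 53.04 | 50.66 | 0.00189 | 0.624 | 0.565 | 0.69 |
| 251 | 47.83 | 45.07 | 0.00247 | 0.658 | 0.583 | 0.74 |
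| 158 | 29.84 | 27.74 | 0.00460 | 0.784 | 0.647 | 0.95 |
| 141 | 24.07 | 22.83 | 0.00551 | 0.820 | 0.672 | 1.00 |
| 100 | 17.61 | 17.21 | 0.00855 | 0.875 | 0.735 | 1.04 |
| 39.8 | 13.68 | 13.39 | 0.0233 | 0.949 | 0.847 | 1.06 |
| 17.8 | 11.09 | 11.03 | 0.0557 | 0.996 | 0.920 | 1.08 |
| 10 | 10.76 | 10.75 | 0.100 | 1.000 | 0.955 | 1.05 |
| 1 | 10.56 | 10.56 | 1.006 | 1.006 | 0.998 | 1.01 |
| $m_e$ | 10.04 | 10.06 | 2.00 | 1.020 | 1.006 | 1.03 |
| $m_e/2$ | 8.334 | 8.483 | 4.24 | 1.063 | 1.024 | 1.10 |
| $m_e/3$ | 6.556 | 6.858 | 6.82 | 1.111 | 1.048 | 1.18 |
| $m_e/4$ | 5.218 | 5.629 | 9.71 | 1.150 | 1.073 | 1.23 |
| $m_e/5$ | 4.369 | 4.843 | 12.76 | 1.177 | 1.094 | 1.27 |
| $m_e/6$ | 3.882 | 4.391 | 15.83 | 1.192 | 1.112 | 1.28 |
| $m_e/8$ | 3.487 | 4.024 | 21.72 | 1.203 | 1.135 | 1.27 |

*Table 1. The SM thermal history. After annihilation, $u$ levels off at $u_0=1.205$.*

The last column has two peaks. The muon and pion thresholds give $1.08$, and $e^\pm$ annihilation gives $1.28$. The largest value of $u/\bar u$ below 10 MeV is $1.075$. Equation (3.6) thus yields

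$$0.93\lesssim\frac{H^2}{H_{\rm GR}^2}\lesssim1.08\qquad(10\ {\rm keV}\le T\le10\ {\rm MeV}).\tag{4.2}$$

Equation (3.7) gives $\kappa\varphi\gtrsim-0.09$ at 1 MeV and $\kappa\varphi\gtrsim-0.02$ at 0.1 MeV. The first value is reached by a solution that bounces near 25 MeV and then coasts. It is about twenty times what (3.9) would give for the local value $\xi\simeq0.01$, so a constant $\xi$ misses this memory of earlier thresholds.

On the positive side, Eq. (A.1) below gives $\kappa\varphi\lesssim3\times10^{-13}$ for $T\le1$ MeV and any allowed $\alpha$. The positive half of the window of [5] is dynamically inaccessible.

At 10 keV, Eq. (3.6) confines $H^2/H_{\rm GR}^2$ to within a factor $1.28/1.205\simeq1.06$ of unity. The second term of (3.11) is then below $10^{-5}u_0$, so

$$\frac{E}{u_0}\lesssim\sinh^2\!\left(\tfrac12\ln1.06\right)\simeq9\times10^{-4},\qquad \Delta N_{\rm eff}\simeq7.4\,\frac E{u_0}<0.01 .\tag{4.3}$$

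### 4.2 Scalaron effect on BBN

In the Jordan frame, particle masses and reaction rates take their standard values. The scalaron enters only through

$$\frac{H_{\rm GR}^2}{H^2}=\Phi+a\Phi' .\tag{4.4}$$

For weak bounces the velocity term dominates the deviation from unity, by (3.10). A limit derived for constant $\varphi$ therefore cannot be applied directly to the oscillation amplitude.

We use instead a comparison argument within the usual semi-analytic treatment [16]. The neutron fraction obeys $\dot X=-\Gamma(X-X_{\rm eq})$ and starts in equilibrium. The helium abundance is $Y_p=2X(a_D)$ at the deuterium bottleneck $a_D$. We neglect the weak dependence of $a_D$ and of neutrino decoupling on $H$. Then

$$X(a_D)=X_{\rm eq}(a_D)+\int_0^{a_D}da\,(-X_{\rm eq}')\exp\left[-\int_a^{a_D}\frac{\Gamma}{H}\,\frac{dc}{c}\right].\tag{4.5}$$

Since $X_{\rm eq}$ decreases, raising $H$ at any time raises $Y_p$. If $H^2/H_{\rm GR}^2$ lies between two constants, then $Y_p$ lies between the values obtained by rescaling Newton's constant by those constants. For such a rescaling we use the published response $\Delta Y_p=0.088\,\Delta G/G$ [17] around the standard value $0.247$.

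### 4.3 BBN constraints

For every solution captured before $T=10$ MeV, Eq. (4.2) gives

$$0.241\lesssim Y_p\lesssim0.254 .\tag{4.6}$$

This lies well inside the range $0.243^{+0.023}_{-0.024}$ used in [5], so those data could not have excluded any such solution. The recent measurement $Y_p=0.2458\pm0.0013$ [18] is narrower than (4.6). The band is not sharp, however, because no single solution saturates (4.2) at all times.

Next consider a field released from rest at $a_i$, with $\Phi_i<1$. It has $h^2=u_i/\Phi_i$, and until its first bounce (3.1) reads

$$\Phi(a)=\frac{\Phi_i}{u_i}\left[\bar u(a)+\frac{a_i}{a}(u_i-\bar u_i)\right].\tag{4.7}$$

Start above the electroweak scale, where $g_\rho=g_s=106.75$ and $u_i=0.465$. If the field does not meet the wall, its total displacement by all SM kicks is

$$\kappa\Delta\varphi=\sqrt{\frac32}\,\ln\frac{u_0}{u_i}=\sqrt{\frac32}\;\Delta\ln\frac{g_\rho}{g_s^{4/3}}=1.17 .\tag{4.8}$$

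This is the nonlinear form of the kick estimates in [7–9]. It depends only on the degrees of freedom at the two ends, and so is independent of Table 1 and of the shape of the QCD crossover. It corrects the numerical value $1.41$ of [6].

Because $h$ never decreases, we also have throughout BBN

$$\frac{H^2}{H_{\rm GR}^2}\ge\frac{u_i}{\Phi_iu_0}=\exp\left[-\sqrt{2/3}\,(\kappa\varphi_i+1.17)\right].\tag{4.9}$$

This uses only (2.5) with $R_*$ neglected, so it holds for any $\alpha$. The $2\sigma$ limit $Y_p<0.2484$ requires the right-hand side to be below $1.016$. Hence

$$\kappa\varphi_i\gtrsim-1.19 .\tag{4.10}$$

The previously allowed value $-1.46$ would raise $H^2$ by at least 27% during all of BBN.

Conversely, the argument of Section 3.2 gives $\bar u\le h^2\le\max(u_i/\Phi_i,M)$ for any release from rest. All initial values $-1.03\lesssim\kappa\varphi_i<0$ therefore satisfy (4.2) and (4.6), whether or not the field has bounced by 10 MeV.

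None of these results depends on $\alpha$ at leading order, so the coherent oscillation gives no BBN limit on it in the allowed range. The limit $\alpha\lesssim2\times10^5\,{\rm GeV}^{-2}$ of [5] concerns a population of relativistic scalaron quanta, and we have not assumed it.

## 5 Conclusion

We have solved the bouncing oscillation of the scalaron in the hard-wall limit, with backreaction and for a general thermal history. The combination $a^2H$ is constant between bounces and jumps according to $H_-H_+=H_{\rm GR}^2$. After at most two bounces, the solution lies in a sharp envelope fixed by the equation of state. This replaces the appeal to natural initial conditions in [5] by a bound. It also fixes the total SM kick and shows that the relic oscillation is a small amount of dark radiation.

Two problems remain open. The first is to run the expansion histories (3.3) through a nuclear network. That would narrow (4.6) and add the deuterium constraint.

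The second concerns homogeneity, which we have assumed along with [5,6]. A test-field estimate suggests that it can fail after many bounces. In the radiation-plus-dust regime, with conformal period $\tau$, a sub-horizon mode $\delta D_k$ oscillates freely in flight. At a bounce it changes sign, and its velocity $v$ becomes $-v+4\,\delta D_k/\tau$. The transfer matrix then has trace $4\sin(k\tau)/(k\tau)-2\cos(k\tau)$, which exceeds 2 for $0<k\tau<\pi$. Our bounds are not established for a fragmented field, or in the presence of the quantum particle production discussed in [6,9].

## A Hard-wall limit of smooth models

### A.1 Convergence to bounce map

Fix an interval $[a_i,a_f]$ with $a_i>0$, and initial data $h_i>0$ and $0<\Phi_i<1$. Take any sequence of models (2.1) with $\alpha,R_*\to0$, and solutions with these data that stay on the branch over the interval. We show that $\Phi$ converges uniformly to the solution (3.1)–(3.3), and that $h$ converges away from the bounces. The method is the usual penalty approximation of an impact [19].

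*Uniform bounds.* For small $R_*$ we have $u+w\ge a^4\alpha R^2/6$. Hence $h_i\le h\le S$, and $S^2\ge4(u+w)$ gives

$$\Phi-1\le2\alpha R\le\sqrt{6\alpha}\;\frac{S}{a^2}.\tag{A.1}$$

At $a_i$, the condition $\Phi_i<1$ implies $2\alpha R^2\le Rf_R\le R_*$, so $w_i\to0$. Integrating (2.6) gives

$$S(a)\le K+\sqrt{6\alpha}\,a_i^{-2}\max_{[a_i,a]}S^2,$$

where $K\ge S_i$ is independent of the model. By continuity, $S\le2K$ once $4K\sqrt{6\alpha}<a_i^2$. Thus $2\alpha R=O(\sqrt\alpha)$ uniformly. Moreover,

$$|w|\le\alpha R\,a\,hh'+\frac{a^4R_*}{6},\tag{A.2}$$

so $\int|w|\,da\to0$.

*Passage to the limit.* The functions $h$ are monotone and bounded, and $b'=S/h-1$ is bounded. By the Helly and Arzelà–Ascoli theorems, along a subsequence $h$ converges pointwise and $b$ converges uniformly. The limit has $b\le a$. By (2.5) and (2.6) it satisfies, almost everywhere,

$$b'=\frac{u}{h^2},\qquad h+\frac uh=h_i+\frac{u_i}{h_i}+\int_{a_i}^a\frac{u'}{h}\,da .\tag{A.3}$$

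On a compact subset of $\{b<a\}$ we eventually have $R\le R_*/\delta$ for some $\delta>0$. The limiting $h$ is therefore locally constant there, which proves (3.1).

*Reflection.* In flight, $b-a$ is strictly convex and negative. It therefore reaches zero with positive slope, so $h_-^2<u$. The right-hand side of the second equation in (A.3) is continuous, so $h_+$ equals either $h_-$ or $u/h_-$. The first choice would give $b>a$ immediately afterwards. Hence $h_+=u/h_->\sqrt u$, and a new flight begins.

*No accumulation of bounces.* We follow the idea used for Euclidean billiards in [20]. Suppose that the lengths $\ell_n=a_{n+1}-a_n$ have a finite sum. Expanding (3.3) at $a_n$ gives

$$h_n^2=u+\tfrac12u'\ell_n+O(\ell_n^2),\qquad h_{n-1}^2=u-\tfrac12u'\ell_{n-1}+O(\ell_{n-1}^2).$$

The product equals $u^2$, and $u'$ is bounded away from zero. Thus $\ell_n-\ell_{n-1}=O(\ell_n^2+\ell_{n-1}^2)$. It follows that $\ell_n/\ell_{n-1}\to1$ and that $1/\ell_n-1/\ell_{n-1}$ is bounded. Then $\sum\ell_n$ diverges, a contradiction.

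The limit is thus uniquely determined on $[a_i,a_f]$, and the whole sequence converges.

### A.2 Bounds at finite $\alpha$

The Hubble bounds also hold directly in the smooth models, uniformly in the number of bounces. Normalize $a$ so that $u_i=1$. Assume that $J_i\ge0$ and $\Phi_i\le1$, and that $2\alpha R\le\epsilon$ and $a^4R_*\le\epsilon$ on $[a_i,a_f]$. Below, $C$ denotes constants that depend only on $\bar u_i$, $u(a_f)$ and an upper bound for $S_i$, and $\epsilon$ is small.

We have $h\ge h_i\ge\sqrt{\bar u_i}$, and (2.6) gives $h\le S\le C$. Since $J'=2bhh'+w\ge-a^4R_*/6$,

$$\Phi h^2\ge\bar u-\frac{\epsilon}{30},\qquad h^2\ge\bar u-C\epsilon .\tag{A.4}$$

Let $Z_i$ be the smallest number $\ge1$ with $Z_i+1/Z_i\ge S_i$. Put $\delta=\epsilon^{1/3}$ and $Z=\max(Z_i,\sqrt{M(a_f)})+\delta$. Then $Z\ge u/\sqrt{\bar u}+\delta$, so (A.4) gives $1-u/(hZ)\ge\delta/C$. Define

$$L=S-Z-\frac uZ=(h-Z)\left(1-\frac{u}{hZ}\right)+\frac wh .$$

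Initially $L\le0$. By (2.6), $L'=u'(Z-h)/(hZ)$ up to terms whose absolute integral is at most $C\epsilon$. Wherever $L>0$ we have $Z-h\le C|w|/\delta$. Also $\int u'|w|\,da\le C\epsilon$, by (A.2) and $au'\le u$.

Hence $L\le C\epsilon/\delta$ everywhere. Since $w\ge-\epsilon/6$, this implies $h-Z\le C\epsilon/\delta^2$, that is,

$$h(a_f)\le\max\left(Z_i,\sqrt{M(a_f)}\right)+C\epsilon^{1/3}.\tag{A.5}$$

For data with $w_i=0$ we have $Z_i=\max(h_i,1/h_i)$, which is at most $\sqrt{M(a_f)}$ if the data obey (3.6). Equations (A.4) and (A.5) then reproduce (3.6) with errors that vanish with $\epsilon$.
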